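# Three Variables Suffice: Undecidability of Hoare Triples for Bounded Polynomial Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoare logics for hybrid systems are complete only relative to an undecidable oracle. We ask how small a system can be before such an oracle becomes unavoidable. We construct one polynomial ordinary differential equation (ODE) in three variables, with rational coefficients, that simulates a universal machine inside a compact invariant set. It is undecidable whether its trajectories from a given ball reach a fixed half-space, even though the safe trajectories keep a fixed distance from that half-space. Three is the first dimension to which the Poincaré–Bendixson theorem does not apply. We also show that termination of three-variable polynomial evolutions is $\Pi^0_2$-hard. Hence no effective calculus for their total correctness is complete, even with all true $\Pi^0_1$ sentences as axioms. Finally, we construct a polynomial loop in two variables, with a linear guard and no branching, whose termination is undecidable.

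**Keywords:** hybrid systems, hybrid Hoare logic, polynomial differential equations, undecidability, total correctness, livelock

## 1 Introduction

*Hybrid systems* (HSs) mix continuous evolution with discrete jumps, and deductive verification aims to prove them correct over unbounded time. Zhan, Jin, Zhan, Wang and Guelev [1] give a hybrid Hoare logic (HHL) for the process language Hybrid CSP (HCSP). Like differential dynamic logic [2], it is complete only relative to an oracle. They explain the need for an oracle by encoding programs with loops and branching, and they leave total correctness and livelock for future work.

That explanation does not cover the most basic proof obligation: a single polynomial ODE, in a few variables, on a bounded region. One could hope for a complete calculus there. For *piecewise* dynamics the limit has been known for thirty years. Reachability for piecewise constant derivatives is decidable in dimension two and undecidable in dimension three [3], and piecewise affine maps are universal in dimension two [4]. Without switching, the universal flows that we know of have one of the following drawbacks:

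- they are polynomial, but have many variables [5, 6];
- they are three-dimensional and bounded, but only $C^\infty$, being glued together with cut-off functions [7, 8];
- they are analytic and low-dimensional, but transcendental, and compute on an unbounded region [9, 10].

Approximating a smooth example by polynomials does not close this gap. A bounded system keeps its memory at arbitrarily small scales, and an approximation error erases that memory.

In this paper, we store an integer as the logarithm of the distance to an invariant algebraic surface. Polynomial approximation can preserve such a surface exactly. The surface has four circular edges. While the trajectory passes the first edge, it rotates through an angle proportional to the stored integer, and so reads a residue. While it passes the second, it multiplies the integer by a factor selected by that residue, and cancels its own error to first order. A passage can take arbitrarily long, but its total approximation error is uniformly small.

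In summary, the contributions are as follows:

- Partial correctness is undecidable for one fixed polynomial ODE on a compact subset of $\mathbb R^3$ (Theorem 1).
- For such ODEs, deciding whether all trajectories from a segment enter an open semialgebraic set is $\Pi^0_2$-complete, and total correctness is $\Pi^0_2$-hard (Theorem 2).
- Livelock is undecidable for one fixed single-path polynomial loop in two variables (Theorem 3).

### 1.1 Related Work

Graça, Campagnolo and Buescu [5] simulate Turing machines by polynomial ODEs. Cardona, Miranda and Peralta-Salas [6] obtain a universal polynomial field on the sphere $S^{17}$. Our construction lowers this to $S^3$. Korda [11] and Shevchenko, Liu and Liu [12] recently proved stability problems undecidable for polynomial fields, and the supplement to [11] treats dimension five. We know of no earlier undecidability result for polynomial flows in dimension three.

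Undecidability of termination for polynomial programs is proved in [13] using several paths through the loop. Decidable classes of single-path polynomial loops are given in [14].

On the positive side, it is decidable whether a given semialgebraic set is invariant [15, 16]. Completeness without an oracle is known for open or robust safety over bounded time [17, 18] and for robust reachability [19]. Theorem 1 shows that the time bound cannot be removed, already in dimension three. Relative completeness for communicating hybrid programs is proved in [20].

Several of our ingredients are classical. The encoding of machines by prime powers is due to Minsky [21] and Conway [22]. Koiran and Moore [23] select the branches of such arithmetic maps by trigonometric functions. Alternating phases and error correction appear in [24, 5]. Logarithmic passage times along a cycle of saddles are familiar from [25]. What we add is a way to combine these without auxiliary variables, with errors controlled independently of the stored integer.

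Sect. 2 recalls the fragment of HCSP that we need, and Conway programs. Sect. 3 constructs the ODE, and Sect. 4 proves that it simulates a Conway program. Sect. 5 treats partial and total correctness, Sect. 6 treats livelock, and Sect. 7 concludes.

## 2 HCSP and Conway Programs

### 2.1 Continuous Evolution

The HCSP process $\langle\dot{\vec x}=f(\vec x)\,\&\,B\rangle$ follows the ODE and terminates at the first time at which the domain $B$ is false. All our domains are open, so the process terminates exactly when the trajectory meets the complement of $B$.

A triple $\{P\}\,c\,\{Q\}$ is *valid* if every terminating run of $c$ from $P$ ends in $Q$. *Total correctness* also requires every run from $P$ to terminate. Semialgebraic sets are defined over $\mathbb Q$. A proof system is *effective* if its theorems are recursively enumerable (r.e.).

### 2.2 Conway Programs

A *Conway program* $\Gamma$ consists of an odd integer $p\ge3$ and a list of pairs of positive integers $(m_1,d_1),\dots,(m_L,d_L)$, where every $d_l$ divides $p$ and $d_L=1$. It defines a map on the positive integers:
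$$g(n)=\frac{m_l}{d_l}\,n,\qquad\text{where $l$ is least with } d_l\mid n .$$
It *accepts* $n$ if $p\mid g^j(n)$ for some $j\ge0$.

Since $p$ is odd, $g(2^en)=2^eg(n)$. So $2^en$ is accepted if and only if $n$ is, and all its iterates are at least $2^e$.

**Lemma 1.**

(a) *For every r.e. set $W\subseteq\mathbb N$ there are a Conway program and a computable sequence $(n_k)$ such that $n_k$ is accepted if and only if $k\in W$.*

(b) *Deciding whether a Conway program accepts every positive integer is $\Pi^0_2$-hard.*

*Proof.* (a) Take a register machine with at least two states that halts exactly on the inputs in $W$ [21]. Name its states and registers by distinct odd primes, and let $p$ be their product. Encode the configuration with state $s$ and register contents $(c_r)$ as $s\prod_r r^{c_r}$. Translate the instructions as follows:

- "in state $s$, increment $r$ and go to $s'$" gives the pair $(rs',s)$;
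- "in state $s$, decrement $r$ and go to $s'$ if possible, else go to $s''$" gives $(s',rs)$ followed by $(s'',s)$;
- the halting state $h$ gives $(p,h)$.

Append $(1,1)$. The map $g$ follows the machine and produces a multiple of $p$ once it halts. No encoded configuration is a multiple of $p$, because it contains only one state prime. Let $n_k$ encode the initial configuration on input $k$.

(b) A Fractran program is a list of positive fractions. A step multiplies the current integer by the first fraction that gives an integer, and the program halts if there is none. Halting on all positive integers is $\Pi^0_2$-complete [26].

Given such a program, write its fractions as $m_l/d_l$ in lowest terms. Primes that occur in no fraction have no effect on a run, so we may rename primes and assume that $2$ does not occur. Choose an odd prime $p_0$ that does not occur, put $p=p_0\prod d_l$, and append $(p,1)$.

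If the Fractran program always halts, every orbit eventually uses the last pair, so every integer is accepted. Otherwise it diverges on some $n$, which we may take coprime to $p_0$. No iterate of this $n$ is divisible by $p_0$, so $n$ is not accepted. ∎

## 3 From a Hybrid Process to One Polynomial ODE

Fix a Conway program $\Gamma$ and put $\gamma=2\pi/p$. The integer $n$ will be represented by a real number close to $\gamma n$.

From here to the end of Sect. 5, a *constant* depends only on $\Gamma$, and so do the bounds implicit in $O(\cdot)$. We use a rational parameter $\varepsilon>0$, sufficiently small in terms of these constants, and put
$$\delta=\varepsilon^3 .$$
All constants can be computed from $\Gamma$, hence so can a suitable $\varepsilon$.

### 3.1 A Process with Four Modes

For $d\mid p$, let
$$I_d(\varphi)=\Big|\frac1d\sum_{k=0}^{d-1}e^{ikp\varphi/d}\Big|^2 .$$
This is a polynomial in $\cos\varphi,\sin\varphi$ with rational coefficients and values in $[0,1]$. At $\varphi=\gamma n$ it equals $1$ if $d\mid n$, and $0$ otherwise. Both values are extremal, so $I_d'(\gamma n)=0$. Define
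$$q(\varphi)=\sum_{l=1}^L\frac{m_l}{d_l}\,I_{d_l}(\varphi)\prod_{l'<l}\big(1-I_{d_{l'}}(\varphi)\big),\qquad \nu(\varphi)=-\frac{\sin p\varphi}{p},\qquad \rho=q\,(1+\nu).$$
Uniformly in the positive integer $n$, we have
$$q(\gamma n+\psi)=\frac{g(n)}n+O(\psi^2).\tag{1}$$
Since $I_1=1$, the function $q$ is a convex combination of the numbers $m_l/d_l$. Also $|\nu|\le1/3$. Hence $\rho\ge\mu$ everywhere, for a constant $\mu\in(0,1]$.

The state is $(U,V,\varphi)$, where $\varphi$ is an angle. Each closed quadrant $Q_j$ of the $(U,V)$-plane has a vector field $X_j$ and coordinates $S_j,R_j$, with $Q_j=\{S_j\ge0,\ R_j\ge0\}$.

| $j$ | $S_j$ | $R_j$ | $X_j=(\dot U,\dot V,\dot\varphi)$ | purpose |
|---|---|---|---|---|
| 1 | $V$ | $U$ | $(-1,\ 1,\ 1)$ | read the residue |
| 2 | $-U$ | $V$ | $(-\rho(\varphi),\ -1,\ \nu(\varphi))$ | correct and multiply |
| 3 | $-V$ | $-U$ | $(1,\ -1,\ -\sin\varphi)$ | reset the angle |
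| 4 | $U$ | $-V$ | $(1,\ 1,\ 0)$ | return |

Indices are taken modulo $4$. Note that
$$R_{j+1}=S_j,\qquad S_{j+1}=-R_j,\qquad\text{and under } X_j:\quad \dot R_j=-1,\quad\dot S_j\ge\mu.\tag{2}$$

These modes form the HCSP process $(c_1;c_2;c_3;c_4)^*$, where $c_j$ follows $X_j$ with domain $R_j>0$. To see what it does, start at $(\gamma n+\psi,0,0)$ with $\psi$ small. Mode 1 copies $\gamma n+\psi$ into the angle. Mode 2 lasts for time $\gamma n+\psi$ and pulls the angle back to $\gamma n$. The integral of $1+\nu$ over mode 2 is therefore close to $\gamma n$: the error $\psi$ cancels. By (1), the integral of $\rho$ is close to $\gamma g(n)$.

### 3.2 The Polynomial Field

In $\mathbb R^3$, write $(x,y)=r(\cos\varphi,\sin\varphi)$ and put
$$u=z,\qquad v=\frac{2r^2-5}{3},\qquad M=\{1\le r\le2,\ |z|\le1\}=\{|u|\le1,\ |v|\le1\}.$$
On the interior of the solid torus $M$ we use the coordinates $(U,V,\varphi)$ given by $u=\tanh U$ and $v=\tanh V$.

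We need two polynomials with rational coefficients. The first replaces switching. Choose $N$ with $(N+1)(1-\delta^2)^N\le\delta$, and let
$$\chi(s)=\int_{-1}^s(1-t^2)^N\,dt\Big/\int_{-1}^1(1-t^2)^N\,dt .$$
On $[-1,1]$ we have $0\le\chi\le1$ and $\chi(s)+\chi(-s)=1$. The denominator is at least $2/(N+1)$, so
$$1-\chi(s)\le\delta(1-s^2)\qquad(\delta\le s\le1).\tag{3}$$
The polynomials
$$w_1=\chi(u)\chi(v),\quad w_2=\chi(-u)\chi(v),\quad w_3=\chi(-u)\chi(-v),\quad w_4=\chi(u)\chi(-v)$$
are nonnegative on $M$ and sum to $1$. Equivalently, $w_j=\chi(\tanh S_j)\,\chi(\tanh R_j)$.

The second polynomial $h$ replaces $1/r$. We require
$$|r\,h(v)-1|\le\delta(1-v^2)\qquad\text{on }M.\tag{4}$$
To obtain it, observe that $1/r=\sqrt{2/(5+3v)}$ agrees with $(3-v)/4$ at $v=\pm1$. So $\big(1/r-(3-v)/4\big)/(1-v^2)$ extends continuously to $[-1,1]$. Approximate this function within $\delta/2$ by $h_0\in\mathbb Q[v]$, and put $h=(3-v)/4+(1-v^2)h_0$. Condition (4) is a sentence of real arithmetic, so $h$ can be found by search.

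Each $X_j$ is a rational polynomial in $(\cos\varphi,\sin\varphi)$. Substitute $(h(v)x,\,h(v)y)$ for this pair, and call the result $\tilde X_j$. By (4),
$$\tilde X_j=X_j+O\big(\delta(1-v^2)\big)\qquad\text{on }M.\tag{5}$$
Let $Y=(Y_1,Y_2,Y_3)=\sum_jw_j\tilde X_j$. The field $f_\Gamma\in\mathbb Q[x,y,z]^3$ is
$$\begin{aligned}\dot x&=\tfrac34(1-v^2)\,Y_2\,x-r^2\,Y_3\,y,\\ \dot y&=\tfrac34(1-v^2)\,Y_2\,y+r^2\,Y_3\,x,\\ \dot z&=r^2(1-z^2)\,Y_1 .\end{aligned}$$

A direct computation gives
$$\dot u=r^2(1-u^2)Y_1,\qquad\dot v=r^2(1-v^2)Y_2,\qquad\dot\varphi=r^2Y_3 .$$
Thus the surfaces $u=\pm1$ and $v=\pm1$ are invariant. So are $M$ and its interior, and solutions in $M$ exist for all time. The factor $r^2\in[1,4]$ changes only the speed along trajectories. We drop it and study
$$(\dot U,\dot V,\dot\varphi)=Y .\tag{6}$$

## 4 Correctness of the Simulation

### 4.1 Crossing One Quadrant

Let $K\ge1$ be a constant bounding the components of $Y$ on $M$. We first claim that along (6),
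$$R_j\ge1\ \Rightarrow\ \dot S_j\ge\mu/2,\qquad\qquad S_j\ge1\ \Rightarrow\ \dot R_j\le-\mu/2.\tag{7}$$
If $R_j\ge1$, then $w_{j-1}+w_j=\chi(\tanh R_j)\ge1-\delta$ by (3). By (2), both $X_{j-1}$ and $X_j$ increase $S_j$ at rate at least $\mu$. With (5), this gives $\dot S_j\ge\mu-O(\delta)$. The second implication follows in the same way from $w_j+w_{j+1}=\chi(\tanh S_j)$.

The next lemma is the main estimate. Its error bound does not depend on the duration of the crossing.

**Lemma 2.** *Let $\beta=\mu/(8K)$. Suppose that a solution of (6) starts at $S_j=0$, $R_j=a$, with any angle, where $a\ge16K^2/\mu^2$. Then it reaches $R_j=0$ at a time $T$, and lies in the interior of $Q_j$ for $0<t<T$. Moreover,*
$$\int_0^T\|Y-X_j\|\,dt=O(\delta),\qquad T=a+O(\delta).$$
*We have $\max(S_j,R_j)\ge\beta a$ throughout, and $\min(S_j,R_j)\ge\beta a$ at some time.*

*Proof.* Drop the index from $S_j$ and $R_j$. Put $\tau=2/\mu$ and $t_*=a/(2K)$. The hypothesis gives $t_*\ge\tau$ and $\beta a\ge K\tau\ge2$.

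On $[0,t_*]$ we have $R\ge a/2>1$, so $\dot S\ge\mu/2$. Hence $S$ reaches $1$ at a time $t_1\le\tau$, and $S(t_*)\ge2\beta a$.

After $t_1$, as long as $R\ge1$, both parts of (7) apply. So $R$ reaches $1$ at a first time $t_2\ge t_*$, and $S(t_2)\ge2\beta a$.

On $[t_2,t_2+\tau]$ we have $S\ge2\beta a-K\tau\ge\beta a$. So $R$ keeps decreasing at rate at least $\mu/2$, and reaches $0$ at a time $T\le t_2+\tau$. This proves the claims about the position. Both coordinates are at least $\beta a$ at time $t_*$.

For $s\ge0$, let
$$\omega(s)=\mathbf 1_{[0,2\delta]}(s)+\delta\operatorname{sech}^2s .$$
Then $\int_0^\infty\omega=3\delta$, and $\omega(s)\le\delta$ for $s\ge1$. By (3), $1-\chi(\tanh s)\le\omega(s)$. Hence $1-w_j\le\omega(S)+\omega(R)$ in $Q_j$. Since $|V|$ is one of $S,R$, we get from (5) that
$$\|Y-X_j\|=O\big(\omega(S)+\omega(R)\big)\qquad\text{in }Q_j .$$

On $[0,t_2]$ we have $\dot S\ge1/\tau$, so a change of variable gives $\int_0^{t_2}\omega(S)\,dt\le3\tau\delta$. The interval $[t_2,T]$ has length at most $\tau$ and there $S\ge1$, so it contributes at most $\tau\delta$. In the same way, $\omega(R)$ contributes at most $3\tau\delta$ on $[t_1,T]$ and at most $\tau\delta$ on $[0,t_1]$. This proves the integral bound. Integrating $\dot R$ and using (2) gives $T=a+O(\delta)$. ∎

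We also need a standard estimate for the angle.

**Lemma 3.** *Let $b$ be continuous, with $\psi\,b(\psi)\ge\kappa\psi^2$ for $|\psi|\le\psi_*$, where $\kappa>0$. Suppose that $\dot\psi=-b(\psi)+e(t)$ on $[0,T]$, and that $E=\int_0^T|e|$ satisfies $|\psi(0)|+E<\psi_*$. Then*
$$|\psi(t)|\le|\psi(0)|\exp(-\kappa t)+E,\qquad\int_0^T\psi^2\,dt\le\frac{(|\psi(0)|+E)^2}{\kappa}.$$

*Proof.* While $|\psi|\le\psi_*$, we have $\frac{d}{dt}|\psi|\le-\kappa|\psi|+|e|$ almost everywhere. Grönwall's inequality gives the first bound, which shows that $|\psi|$ never reaches $\psi_*$. Integrating the differential inequality gives $\kappa\int_0^T|\psi|\le|\psi(0)|+E$. Multiplying by $\sup|\psi|$ gives the second bound. ∎

### 4.2 One Round

Let $\Sigma$ be the set of states with $V=0$, $U>0$ and $|\varphi|\le\varepsilon^2$ modulo $2\pi$. We call $U$ the *value* of such a state. Put
$$\eta=1/p^2,\qquad H=\{x-z>3-\eta\}.$$

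**Lemma 4 (Simulation).** *Consider a solution that starts in $\Sigma$ with value $a\ge1/\varepsilon$.*

(a) *It crosses $Q_1$ and enters the interior of $Q_2$ with angle $a+O(\varepsilon^2)$.*

*Suppose in addition that $|a-\gamma n|\le\varepsilon$ for a positive integer $n$.*

(b) *It then crosses $Q_2,Q_3,Q_4$ and returns to $\Sigma$ with a value $a'$ such that $|a'-\gamma g(n)|\le\varepsilon/4$.*

(c) *In $Q_2$ it satisfies $|\varphi-\gamma n|\le|a-\gamma n|+O(\varepsilon^2)$. During the whole round, $\max(|U|,|V|)\ge\beta'a$ for a constant $\beta'>0$.*

(d) *If $p\mid n$, it enters $H$ during the round. Otherwise $x-z\le3-2\eta$ during the whole round.*

*Proof.* Lift $\varphi$ to $\mathbb R$, with $|\varphi(0)|\le\varepsilon^2$. Let $T_j$ be the duration of the crossing of $Q_j$, and $a_j$ the final value of $S_j$. By (2), $a_j$ is the initial value of $R_{j+1}$. The formulas below show in turn that each $a_j$ is at least a positive constant times $a$. So Lemma 2 applies to every crossing. Also $\exp(-\kappa T_j)=O(\delta)$ for any constant $\kappa>0$, because $a\ge1/\varepsilon$.

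*Quadrant 1.* By Lemma 2, $a_1=a+O(\delta)$, and the final angle is $\varphi_1=a+O(\varepsilon^2)$. Lemma 2 for $Q_2$ completes the proof of (a). Put $\psi_1=\varphi_1-\gamma n$. Then
$$|\psi_1|\le|a-\gamma n|+O(\varepsilon^2),\qquad a_1-\psi_1=\gamma n+O(\varepsilon^2).\tag{8}$$

*Quadrant 2.* Restart time at $0$ and put $\psi=\varphi-\gamma n$. Then
$$\dot\psi=\nu(\varphi)+e(t)=-\frac{\sin p\psi}{p}+e(t),\qquad\int_0^{T_2}|e|=O(\delta).$$
Lemma 3, with $\psi_*=\pi/(2p)$ and $\kappa=1/2$, gives
$$\sup|\psi|\le|\psi_1|+O(\delta),\qquad\int_0^{T_2}\psi^2\,dt=O(\varepsilon^2),\qquad\psi(T_2)=O(\delta).\tag{9}$$
Integrating the equation for $\psi$, we obtain
$$\int_0^{T_2}\nu(\varphi)\,dt=-\psi_1+O(\delta).$$
Now use Lemma 2, (1), (9) and (8):
$$\begin{aligned}a_2&=\int_0^{T_2}q(\varphi)\big(1+\nu(\varphi)\big)\,dt+O(\delta)\\&=\frac{g(n)}n\int_0^{T_2}\big(1+\nu(\varphi)\big)\,dt+O(\varepsilon^2)\\&=\frac{g(n)}n\,(a_1-\psi_1)+O(\varepsilon^2)\\&=\gamma\,g(n)+O(\varepsilon^2).\end{aligned}$$
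The bounds are uniform in $n$, since $g(n)/n$ takes finitely many values.

*Quadrant 3.* As $p$ is odd, $\gamma n$ is congruent modulo $2\pi$ to a number of absolute value at most $\pi-\pi/p$. By (9), we may choose the lift so that initially $|\varphi|\le\pi-\pi/p+O(\delta)$. Apply Lemma 3 with $b=\sin$, $\psi_*=\pi-\pi/(2p)$ and $\kappa=(\sin\psi_*)/\psi_*$. The final angle is $O(\delta)$. By Lemma 2, $a_3=a_2+O(\delta)$.

*Quadrant 4.* The angle changes by $O(\delta)$, and $a'=a_4=a_3+O(\delta)$.

The round ends with angle $O(\varepsilon^3)$ and value $\gamma g(n)+O(\varepsilon^2)$. For small $\varepsilon$, this proves (b). Part (c) follows from (8), (9) and Lemma 2.

For (d), recall that $x-z=r\cos\varphi-u$. Suppose that $p\mid n$. By Lemma 2, at some time in $Q_2$ both $-U$ and $V$ are at least $\beta a_1$. At that time $u=-1+O(\delta)$, $r=2-O(\delta)$ and $\cos\varphi=1-O(\varepsilon^2)$. So $x-z>3-\eta$.

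Suppose that $p\nmid n$. In $Q_2$, the angle is at distance at least $2\pi/p-O(\varepsilon)\ge\pi/p$ from $2\pi\mathbb Z$. Hence
$$x-z\le1+2\cos(\pi/p)\le3-4/p^2 .$$
Outside $Q_2$, we have $u\ge0$ or $r^2\le5/2$. Hence $x-z\le1+\sqrt{5/2}<3-2/9\le3-2\eta$. ∎

## 5 Incompleteness and Undecidability

### 5.1 Partial Correctness

**Theorem 1 (Universality in Dimension Three).** *For every r.e. set $W\subseteq\mathbb N$ there are a field $f\in\mathbb Q[x,y,z]^3$ that leaves the compact set $M$ invariant, a rational $\eta>0$, and a computable sequence of open balls $D_k\subset M$ with rational centres and radii, such that:*

1. *if $k\in W$, every trajectory from $D_k$ enters the half-space $x-z>3-\eta$;*
2. *if $k\notin W$, every trajectory from $D_k$ satisfies $x-z\le3-2\eta$ at all times $t\ge0$.*

*In particular, the triple*
$$\{\vec x\in D_k\}\ \ \langle\dot{\vec x}=f(\vec x)\ \&\ x-z<3-\eta\rangle\ \ \{\mathit{false}\}\tag{10}$$
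*is valid if and only if $k\notin W$. When $W$ is the halting set, validity of these triples is $\Pi^0_1$-complete.*

*Proof for Theorem 1.* Take $\Gamma$ and $(n_k)$ from Lemma 1(a), and let $f=f_\Gamma$. Multiply all $n_k$ by a fixed power $2^e$ with $\gamma2^e\ge1/\varepsilon+1$. This does not change acceptance, and it ensures $\gamma g^j(n_k)\ge1/\varepsilon+1$ for all $j$.

From $k$ we can compute a rational ball $D_k$ inside the open set
$$|U-\gamma n_k|<\varepsilon/2,\qquad-\delta<V<0,\qquad|\varphi|<\delta .$$
By (7), a solution from this set reaches $V=0$ in time $O(\delta)$. It is then in $\Sigma$, with a value within $\varepsilon$ of $\gamma n_k$. Until that moment $v\le0$, so $x-z\le3-2\eta$.

By Lemma 4(b) and induction, round $j$ starts in $\Sigma$ with a value within $\varepsilon$ of $\gamma g^j(n_k)$. The durations of the rounds are bounded below, so the rounds cover the whole remaining trajectory. Both claims now follow from Lemma 4(d). ∎

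*Remark.* Push $f$ forward by inverse stereographic projection, and clear denominators with a power of $1-x_4$. This factor is positive away from the pole. The result is a polynomial field tangent to $S^3$ that carries out the same simulation.

### 5.2 Total Correctness

Let $P$ be the segment $\{x>0,\ 2x^2=5,\ y=0,\ 0<z<1\}$. It consists of the states with $V=0$, $\varphi=0$ and $U>0$. Most of its points encode no integer, so we must also control the trajectories from those points.

**Theorem 2.** *Consider as inputs the fields $f\in\mathbb Q[x,y,z]^3$ that leave $M$ invariant.*

1. *Given $f$ and an open semialgebraic set $G$, it is $\Pi^0_2$-complete to decide whether every trajectory from $P$ enters $G$.*
2. *Given $f$ and an open semialgebraic set $B$, it is $\Pi^0_2$-hard to decide whether $\langle\dot{\vec x}=f(\vec x)\,\&\,B\rangle$ terminates from every state in $P$.*

*Proof for Theorem 2.* The flow on $M$ is computable from $f$, by Euler's method with its error bound. So the set of points of $P$ whose trajectories enter $G$ is an effectively enumerable union of open intervals. By compactness, it is semi-decidable whether this set contains a given compact subsegment with rational $z$-endpoints. Since $P$ is the union of these subsegments, problem 1 is in $\Pi^0_2$.

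For hardness, we reduce from Lemma 1(b). Given $\Gamma$, compute $\varepsilon$ and $f_\Gamma$. Choose rationals $u_0,c_0$ with
$$\tanh(1/\varepsilon)<u_0<1,\qquad\cos(3p\varepsilon/4)<c_0<\cos(p\varepsilon/2).$$
Let $G=H\cup G_1\cup G_2$, where
$$G_1=\{|u|<u_0,\ |v|<u_0\},\qquad G_2=\{u<0<v,\ \cos p\varphi<c_0\}.$$
These sets are open and semialgebraic. The set $G_1$ catches values that are too small, and $G_2$ catches values that encode no integer. Let $B$ be the complement of the closure of $G$.

*Suppose that $\Gamma$ accepts every positive integer.* Start in $P$ with value $a$. There are three cases.

- If $a<1/\varepsilon$, the state is already in $G_1$.
- If $a\ge1/\varepsilon$ and $\operatorname{dist}(a,\gamma\mathbb Z)>\varepsilon$, then by Lemma 4(a) the solution enters the interior of $Q_2$ with $\operatorname{dist}(\varphi,\gamma\mathbb Z)>3\varepsilon/4$. So it enters $G_2$.
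- Otherwise $a\ge1/\varepsilon$ and $|a-\gamma n|\le\varepsilon$ for some $n\ge1$. Apply Lemma 4(b) repeatedly. If some return has value below $1/\varepsilon$, it lies in $G_1$. If not, some round starts with a multiple of $p$, and the solution enters $H$.

So every trajectory from $P$ enters $G$, and the evolution with domain $B$ terminates.

*Suppose that $\Gamma$ does not accept $n$.* Start in $P$ with value $\gamma2^en$, for a large $e$. By Lemma 4(b), round $j$ starts with a value within $\varepsilon/4$ of $\gamma2^eg^j(n)$.

By Lemma 4(d), the solution avoids the closure of $H$. By Lemma 4(c), it satisfies $\operatorname{dist}(\varphi,\gamma\mathbb Z)<\varepsilon/2$ whenever it is in $Q_2$, so it avoids the closure of $G_2$. Also by Lemma 4(c), $\max(|U|,|V|)\ge\beta'(\gamma2^e-1)$ at all times, so it avoids the closure of $G_1$ if $e$ is large enough. The trajectory stays in $B$ forever. ∎

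**Corollary (Incompleteness).**

1. *There is a three-variable polynomial field $f$ for which no sound effective proof system derives all the valid triples (10).*
2. *No sound proof system with an r.e. set of finitary rules derives all the true termination claims of Theorem 2, even if every true $\Pi^0_1$ sentence of arithmetic is added as an axiom.*

*Proof.* In the first case, the derivable claims form an r.e. set, and the true ones form a $\Pi^0_1$-complete set. In the second case, the derivable claims form a $\Sigma^0_2$ set, and the true ones form a $\Pi^0_2$-hard set. ∎

## 6 Livelock in Two Variables

Assignments take no time in HCSP, so a loop of assignments that never ends is a livelock. The undecidability argument in [1] uses the multi-path loops of [13]. We show that one path and two variables suffice. The angle variable is no longer needed, because the number of iterations spent near a saddle is already an integer.

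**Theorem 3.** *For every r.e. set $W\subseteq\mathbb N$ there are a map $F\in\mathbb Q[x,y]^2$ and a computable sequence of points $\vec x_k\in\mathbb Q^2$ such that*
$$\mathbf{while}\ x>15\ \mathbf{do}\ (x,y):=F(x,y)$$
*terminates from $\vec x_k$ if and only if $k\in W$. All these runs stay in one bounded set, and the nonterminating ones satisfy $x\ge20$ throughout.*

*Proof for Theorem 3.* Take $\Gamma$ and $(n_k)$ from Lemma 1(a). For $0\le i<p$, let $q_i$ be the value of $g(n)/n$ for $n\equiv i\pmod p$. Both $pq_i$ and $iq_i$ are integers. In this proof, $\delta$ is a new small parameter, and constants again depend only on $\Gamma$.

*Stations.* For $\sigma\in\{0,1\}$ and $0\le i<p$, define the points
$$\mathsf{Mul}_{\sigma,i}=\big(10(2i+\sigma),\ 10\sigma\big),\qquad\mathsf{Read}_{\sigma,i}=\big(10(2i+\sigma),\ 10(1-\sigma)\big).$$
These $4p$ *stations* are the common zeros of
$$\pi_1(x)=\prod_{j=0}^{2p-1}(x-10j),\qquad\pi_2(y)=y(y-10).$$
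Each station has local coordinates $(s,t)$, which are offsets from the station, and an exponent $m\ge1$. It has exits $j=0,\dots,p-1$, each with an integer $b$ and a successor station.

| station | $s$ | $t$ | $m$ | $b$ at exit $j$ | successor at exit $j$ |
|---|---|---|---|---|---|
| $\mathsf{Mul}_{\sigma,i}$ | $y$-offset | $x$-offset | $pq_i$ | $iq_i$ | $\mathsf{Read}_{\sigma,i}$ |
| $\mathsf{Read}_{\sigma,i}$ | $x$-offset | $y$-offset | $p$ | $j$ | $\mathsf{Mul}_{1-\sigma,j}$ |

In each case the successor lies on the line $t=0$. Its coordinate $s'$ is the same function on the plane as $t$.

*An ideal map.* Define a map $\Phi$ on the following pairwise disjoint closed rectangles at each station.

- On the *transfer rectangle* $0\le s\le2\cdot8^{-p}$, $0\le t\le2$, let $\Phi(s,t)=(8^ps,\ 8^{-m}t)$.
- On *exit rectangle* $j$, given by $\tfrac12 8^{-j}\le s\le2\cdot8^{-j}$, $0\le t\le2$, let $\Phi(s,t)$ be the point with coordinates $(s',t')=(8^{-b}t,\ 1)$ at the successor.

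On every rectangle we can write
$$\Phi(x,y)=\big(x+\pi_1(x)A_1(x,y),\ \ y+\pi_2(y)A_2(x,y)\big),$$
where $A_1,A_2$ are rational functions over $\mathbb Q$ with no pole on that rectangle. Indeed, the only zeros of $\pi_1,\pi_2$ on a rectangle are simple zeros along $s=0$ or $t=0$. The displacement in the $t$-direction is always a multiple of $t$. The displacement in the $s$-direction is a multiple of $s$ on transfer rectangles, and $s$ does not vanish on exit rectangles.

*A polynomial map.* Since the rectangles are disjoint and compact, $A_1$ and $A_2$ extend to smooth functions on the plane. Choose rational polynomials $\tilde A_1,\tilde A_2$ that are $\delta$-close to them in the $C^1$ norm on the rectangles, and equal to them at all stations. These exist: take closer Weierstrass approximations, and correct the finitely many rational values by small multiples of fixed interpolation polynomials. Put
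$$F=(x+\pi_1\tilde A_1,\ \ y+\pi_2\tilde A_2).$$

On a transfer rectangle, $\tilde A_l-A_l=O(\delta(s+t))$. So $F$ acts there by
$$s\mapsto8^ps\,\big(1+O(\delta(s+t))\big),\qquad t\mapsto8^{-m}t\,\big(1+O(\delta(s+t))\big).\tag{11}$$
On an exit rectangle, for a constant $C$, it acts by
$$s'=8^{-b}t\,\big(1+O(\delta)\big),\qquad|t'-1|\le C\delta.\tag{12}$$

*Simulation.* Say that a point *holds* the positive integer $n$ at a station if
$$|8^ns-1|\le1/4,\qquad|t-1|\le C\delta .$$
Start at such a point $(s_0,t_0)$, and write $n=p\ell+j$ with $0\le j<p$.

For small $\delta$, each step (11) at least doubles $s$ and at least halves $t$. So the sum of $s+t$ over any run of consecutive iterates in the transfer rectangle is at most $8$. The accumulated relative error in (11) is therefore $O(\delta)$, whatever the length of the run. By induction on $e=0,\dots,\ell$, the $e$-th iterate satisfies
$$s_e=8^{pe}s_0\big(1+O(\delta)\big),\qquad t_e=8^{-me}\big(1+O(\delta)\big).$$
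For $e<\ell$ it lies in the transfer rectangle, because $n-pe\ge p$. For $e=\ell$ it lies in exit rectangle $j$.

By (12), the next iterate satisfies
$$s'=8^{-(m\ell+b)}\big(1+O(\delta)\big),\qquad|t'-1|\le C\delta .$$
The initial error in $s_0$ has disappeared. If $\delta$ is small enough, this point holds $m\ell+b$ at the successor.

At $\mathsf{Mul}_{\sigma,i}$ with $n\equiv i\pmod p$, we have $m\ell+b=q_in=g(n)$. At a $\mathsf{Read}$ station, $m\ell+b=n$, and the successor is a $\mathsf{Mul}$ station whose index is the residue of $n$.

Let $\vec x_k$ be the point $(s,t)=(8^{-n_k},1)$ at $\mathsf{Mul}_{0,i}$, where $i=n_k\bmod p$. Its orbit stays in the rectangles. It visits a station with index $i=0$ if and only if $n_k$ is accepted. The rectangles of those stations lie in $x\le12$, and all other rectangles lie in $x\ge20$. ∎

## 7 Conclusion

Polynomial flows become universal in dimension three, and polynomial maps in dimension two. These are the dimensions previously reached with piecewise dynamics. An oracle such as that of HHL is therefore needed already for one bounded continuous evolution in three variables. For total correctness, even an oracle for the halting problem is too weak.

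The simulation of Sect. 4 has no planar analogue, since a planar trajectory crosses a transversal segment in monotone order. We have not proved that exact reachability for planar polynomial fields is decidable.

Our fields have very high degree, and the simulation is slow. It tolerates small changes of the initial state and of the target, but it uses the exact invariance of the boundary of $M$. It is thus consistent with the existence of safety certificates for systems that remain safe under perturbation of the dynamics [27]. It would be interesting to know whether three-variable fields of small degree, such as quadratic ones, can be universal.
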